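\documentclass{amsproc}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage[utf8]{inputenc}

\newtheorem{defi}{Definition}[section]
\newtheorem{theo}[defi]{Theorem}
\newtheorem{co}[defi]{Corollary}
\newtheorem{pr}[defi]{Proposition}
\theoremstyle{definition}
\newtheorem{re}[defi]{Remark}
\newtheorem{ex}[defi]{Example}

\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title[Fixed points and stable rulings]{Fixed points of a unipotent group and stably $K$-ruled varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a non-trivial connected unipotent group act effectively on an affine variety $X$ over an algebraically closed field $K$ of characteristic zero. We prove that every component $R$ of the fixed set which meets the smooth locus of $X$ is stably $K$-ruled: there is a dominant polynomial mapping $\phi:W\times K\to R$, non-constant on the lines, whose generic fiber is rational over $K(R)$. It suffices that $X$ be $\LL$-rational at the generic point of $R$, and under this hypothesis the varieties which occur are exactly the stably $K$-ruled ones. In any characteristic, a component which meets the smooth locus is generically fibered by positive-dimensional varieties dominated by affine spaces.
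\end{abstract}

\maketitle

\section{Introduction.}
Let $K$ be an algebraically closed field, and let $G$ be a non-trivial connected unipotent group with an effective action on an irreducible affine variety $X$. By a theorem of Bia\l ynicki-Birula \cite{bb1}, the set $Fix(G)$ of fixed points has no isolated points. Jelonek and Laso\'n \cite{jl1} showed that each component $R$ of $Fix(G)$ is $K$-uniruled, that is, dominated by a cylinder $W\times K$ whose lines are not contracted. A real version is given in \cite{jl2}. These results give no control of the field extension $K(R)\subset K(W\times K)$.

Here we prove that in characteristic zero this extension can be made \emph{purely transcendental}, provided that $R\not\subset Sing(X)$ (Theorem \ref{main}). We then call $R$ stably $K$-ruled. This applies to all fixed components on $K^n$, or on any smooth affine variety. If $R$ has codimension $c$, the transcendence degree can be taken to be $c-1$, so a fixed hypersurface is birationally dominated by a cylinder. The conclusion is strictly stronger than $K$-uniruledness (Example \ref{quadric}).

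In place of smoothness it is enough to assume that $X$ is $\LL$-rational, in the sense of Nicaise and Shinder \cite{ns}, at the generic point of $R$. In this form the theorem has a converse: every stably $K$-ruled variety occurs (Theorem \ref{converse}). Some of these varieties are not even ruled (Example \ref{chatelet}). The variety $X$ in the converse may be singular along $R$, and we do not know whether this can be avoided.

Two further results hold in every characteristic. Without any hypothesis on $X$, the theorem of \cite{jl1} holds with an exact degree bound, and every $K$-uniruled variety occurs (Theorem \ref{degree}). If $R\not\subset Sing(X)$, then the identity of $R$ has a non-trivial polynomial deformation, and $R$ is generically fibered by varieties dominated by affine spaces (Theorem \ref{spray} and Corollary \ref{fibration}).

Polynomial curves are obtained below as limits of rescaled curves, an idea used in \cite{jl2}. We then find a rational family among them by a computation in a Grothendieck group of varieties. This step is modelled on the specialization arguments of \cite{ns} and \cite{kt}.

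\section{Preliminaries.}
The affine varieties denoted by $X$, $R$ and $W$ are irreducible. Fixed sets carry the reduced structure, and for a $G$-variety $T$ other than $X$ we write $T^G$ for the fixed set. We fix a normal series $0=G_0\subset\dots\subset G_r=G$ with quotients $G_a=(K,+)$.

\begin{defi}
A \emph{ruling} of an affine variety $R$ is a dominant polynomial mapping $\phi:W\times K\to R$, with $W$ affine, which is non-constant on each line $\{w\}\times K$. We say that $R$ is

1) \emph{$K$-uniruled}, if it has a ruling;

2) \emph{stably $K$-ruled}, if it has a ruling for which $K(W\times K)$ is purely transcendental over $\phi^*K(R)$;

3) \emph{$K$-ruled}, if it has a birational ruling.
\end{defi}

\begin{re}\label{rem}
Condition 1) agrees with the definition in \cite{jl1}, by Proposition 2.4 there. As $W$ can be shrunk, it suffices that $\phi$ be non-constant on one line. Suppose that in 2) the extension is generated by algebraically independent elements $P_1/P_0,\dots,P_{c-1}/P_0$, with $P_i\in K[W][t]$. Then $(\phi,\lambda P_0,\dots,\lambda P_{c-1})$, where $\lambda$ is a new parameter, gives a birational ruling of $R\times K^c$ in which no line is contracted by the projection to $R$.
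\end{re}

We first construct a space of orbits and their limits. Let $G$ act effectively on $X\subset K^n$. Choose a closed central subgroup $Z\cong G_a$ of $G$, and denote its elements by $z(t)$. Let $d$ be the degree in $t$ of the mapping $(t,x)\mapsto z(t)x$. Let $M_d$ be the vector space of polynomial mappings $\gamma(t)=\sum_{i=0}^d\gamma_it^i$ from $K$ to $K^n$. Define $\cX\subset M_d\times K$ as the closure of the set
$$\{(\gamma,s):\ s\ne0,\ \gamma(t)=z(t/s)x\ \text{ for some } x\in X\}\cong X\times K^*.$$
The group $H=G_a\rtimes G_m$ of affine substitutions and the group $G$ act on $\cX$ by
$$(\gamma(t),s)\mapsto(\gamma(\lambda t+b),s/\lambda),\qquad (\gamma,s)\mapsto(g\circ\gamma,s).$$
Indeed, these formulas are polynomial and preserve the dense subset above; for $G$ this holds because $Z$ is central. The two actions commute. Let $\cX^+\subset\cX$ be the open set where $\gamma$ is non-constant, and put $p(\gamma,s)=\gamma(0)$.

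\begin{defi}
An $H$-variety $\cT$ is \emph{admissible} if it arises from $\cX^+$ by finitely many operations of two kinds: passing to an $H$-stable closed subset, and blowing up an $H$-stable ideal sheaf.
\end{defi}

Each point of $\cT$ thus determines a non-constant curve $\gamma:K\to X$, and $p$ maps the $G_a$-orbit of the point onto $\gamma(K)$. In characteristic zero, functorial resolution \cite[Theorem 3.36 and Proposition 3.9.1]{kol} gives each irreducible admissible variety an admissible resolution. It is an isomorphism over the smooth locus, and every algebraic group action lifts to it.

\begin{pr}\label{quot}
Let $\cT$ be admissible.

1) There is a geometric quotient $\overline{\cT}=\cT/G_m$, the quotient map is affine, and $p$ induces a projective morphism $\overline{\cT}\to X$. For $Y=\cX^+/G_m$ this morphism is birational.

2) Suppose that the action of $G\times H$ lifts to $\cT$. Then $\cT^G$ is the preimage of $\overline{\cT}^G$, and the curves determined by its points lie in $Fix(G)$.

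3) If $K$ has characteristic zero and $\cT$ is smooth, then $\overline{\cT}$ is \emph{locally toric}: it is covered by open sets which admit \'etale maps to normal toric varieties.
\end{pr}

\begin{proof}
1) Write $z(t)x=x+\sum_{i=1}^d a_i(x)t^i$. The ring $K[\cX]\subset K[X][s,s^{-1}]$ is generated over $K[X]$ by $s$ and the coordinates of the vectors $\gamma_i=a_i/s^i$. It is graded with $\deg s=-1$, its part of degree zero is $K[X]$, and $\cX^+$ is the set where some element of positive degree does not vanish. Hence $Y=\Proj\bigoplus_{j\ge0}K[\cX]_j$ is the geometric quotient, and it is projective over $X$. Over $U=X\setminus Fix(Z)$ the relations $a_i=s^i\gamma_i$ force $s\neq0$. There $\cX^+$ equals $U\times K^*$, so $Y\to X$ is an isomorphism over $U$.

In general $\cT$ is projective over $\cX^+$ and has a relatively ample $G_m$-linearized line bundle. Let $u\in K[\cX]$ have degree $m>0$. Over $\{u\ne0\}$, a section $\sigma$ of degree $i$ of a power of this bundle yields an invariant section $\sigma^mu^{-i}$. Thus all points are semistable relative to $Y$. All stabilizers are finite, so the relative $\Proj$ of the algebra of invariant sections is the required quotient.

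2) A fiber of $\cT\to\overline{\cT}$ is an orbit isomorphic to $K^*$. As a variety $G$ is an affine space, so every morphism $G\to K^*$ is constant. Hence $G$ fixes pointwise each fiber which it preserves. At a fixed point we have $g\circ\gamma=\gamma$ for all $g\in G$.

3) Take $\tau\in\cT$ with stabilizer $\mu_m\subset G_m$, and a $G_m$-stable affine neighborhood $\Spec B$. The orbit of $\tau$ is closed, so some $u\in B$ of degree $m$ has $u(\tau)=1$. We may assume that $u$ is invertible. Then $S=\{u=1\}$ is smooth and $S/\mu_m=\Spec B_0$. Local parameters at $\tau\in S$ which are eigenfunctions of $\mu_m$ give a map $S/\mu_m\to K^l/\mu_m$, with $\mu_m$ acting diagonally on $K^l$. At the image of $\tau$ it induces an isomorphism of complete local rings, so it is \'etale there.
\end{proof}

In the rest of this section the characteristic is zero. Let $k$ be a field and $N\in\{0,1,\dots,\infty\}$. Let $\cK_N(k)$ be the abelian group generated by the classes $[V]$ of $k$-schemes of finite type and dimension at most $N$, with the relations
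$$[V]=[V']+[V\setminus V']\quad(V'\subset V\text{ closed}),\qquad [V\times\A^1]=0\quad(\dim V<N).$$
Put $1=[\Spec k]$. The group $\cK_\infty(k)$ is the Grothendieck ring modulo the class $\LL$ of the line. We call an integral $k$-variety $V$ of dimension at most $N$ \emph{$N$-rational} if $V\times\PP^{N-\dim V}$ is rational over $k$. For $N=\infty$ we mean that $V$ is stably rational over $k$.

The next statement is a variant of the theorem of Larsen and Lunts \cite{ll}.

\begin{pr}\label{rho}
There is a homomorphism $\rho:\cK_N(k)\to\mathbb Z$ whose value on a connected smooth proper variety is $1$ if this variety is $N$-rational, and $0$ otherwise.
\end{pr}

\begin{proof}
Omit at first the relations $[V\times\A^1]=0$. By Bittner's theorem (\cite{bit}; see \cite[\S2.4]{no} for finite $N$), the resulting group is presented by the connected smooth proper varieties of dimension at most $N$ and the relations $[Bl_CV]-[E]=[V]-[C]$. Here $C\subsetneq V$ is smooth, closed and connected, and $E$ is the exceptional divisor. The variety $Bl_CV$ is birational to $V$, and $E$ is a projective bundle over $C$, so $\rho$ respects these relations. If $\dim V<N$, then $V$ is a combination of smooth proper varieties $V_i$ of dimension less than $N$, and $\rho([V_i\times\A^1])=\rho([V_i\times\PP^1])-\rho([V_i])=0$. Hence $\rho([V\times\A^1])=0$.
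\end{proof}

Now let $R\subset X$ be an irreducible closed subvariety of codimension $c\ge1$, with generic point $\eta$, and let $k=K(R)$. For a variety $T$ over $X$ we denote by $T_\eta$ the fiber over $\eta$. We have $\dim T_\eta\le c-1$ if $\dim T<\dim X$, and also if $T$ is irreducible and $T\to X$ is birational. For $N=\infty$ the following fact is known (see \cite[Example 4.2.6]{ns} and \cite{es}). We repeat the argument to keep track of dimensions.

\begin{pr}\label{toric}
Let $N\geq c-1$. Let $T$ be an irreducible variety over $X$, such that $T\to X$ is birational or $\dim T<\dim X$. For a resolution $f:T'\to T$, the class $[T'_\eta]\in\cK_N(k)$ does not depend on $f$. If $T$ is locally toric, for instance smooth, this class equals $[T_\eta]$.
\end{pr}

\begin{proof}
All fibers over $\eta$ occurring below have dimension at most $c-1$. We prove both assertions, more generally, for $[f^{-1}(S)_\eta]$ and $[S_\eta]$, where $S\subset T$ is locally closed.

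Suppose that $T$ is smooth. Apply weak factorization \cite[Theorem 0.1.1]{akmw} to a compactification of $f$. It connects $T'$ to $T$ by blow-ups and blow-downs with smooth centers, through smooth varieties which all map to $T$. Over its center a blow-up is a Zariski locally trivial projective bundle, and $[V\times\PP^j]=[V]$ in $\cK_N(k)$. Thus $[f^{-1}(S)_\eta]=[S_\eta]$. For arbitrary $T$, two resolutions are dominated by a third, so the class does not depend on $f$.

Let $T$ be locally toric. By additivity we may assume that there is an \'etale map from $T$ to a toric variety which sends $S$ into a single orbit $O_\sigma$. Take for $f$ the pull-back of a toric resolution. The relative interior of the cone $\sigma$ is partitioned by the relative interiors of some cones $\tau$ of the subdivided fan, and $f^{-1}(S)$ is the disjoint union of the corresponding varieties $S\times G_m^{\dim\sigma-\dim\tau}$. Therefore
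$$[f^{-1}(S)_\eta]=\sum_\tau(-1)^{\dim\sigma-\dim\tau}[S_\eta]=[S_\eta].$$
The last equality is the additivity of the compactly supported Euler characteristic for this partition.
\end{proof}

\begin{defi}
The variety $X$ is \emph{$\LL$-rational at $\eta$} if $[X'_\eta]=1$ in $\cK_\infty(k)$ for some, equivalently every, resolution $X'\to X$.
\end{defi}

This is the condition of \cite[Definition 4.2.4]{ns}, imposed at the single point $\eta$. It holds if $X$ is smooth, or locally toric, near a general point of $R$.

\section{Main Result.}
We can now state the main theorem.

\begin{theo}\label{main}
Assume that $K$ has characteristic zero. Let a non-trivial connected unipotent group $G$ act effectively on an affine variety $X$, and let $R$ be a component of $Fix(G)$, of codimension $c$.

1) If $R\not\subset Sing(X)$, then $R$ has a ruling $W\times K\to R$ such that $K(W\times K)$ is purely transcendental over $K(R)$, of transcendence degree $c-1$.

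2) If $X$ is $\LL$-rational at the generic point of $R$, then $R$ is stably $K$-ruled.
\end{theo}

\begin{proof}
Put $N=c-1$ in case 1) and $N=\infty$ in case 2). Let $\eta$ be the generic point of $R$ and $k=K(R)$. For a variety $T$ over $X$ with $\dim T_\eta\le N$ put $e(T)=\rho([T_\eta])$. This number is additive over partitions into locally closed subsets.

\emph{Step 1.} Let $\cY\to\cX^+$ be an admissible $G\times H$-equivariant resolution. By Proposition \ref{quot}, the variety $\overline{\cY}$ is locally toric, and $p:\overline{\cY}\to X$ is projective and birational. A resolution $X'$ of $\overline{\cY}$ is therefore a resolution of $X$, and Proposition \ref{toric} gives
$$[\overline{\cY}_\eta]=[X'_\eta]=1\quad\text{in }\cK_N(k).$$
In case 2) the second equality is the hypothesis. In case 1) it is Proposition \ref{toric} for the smooth locus of $X$. Hence $e(\overline{\cY})=1$.

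\emph{Step 2.} We pass to the fixed points. Consider the sets
$$D_i=\big(\overline{\cY}^{G_{i-1}}\setminus\overline{\cY}^{G_i}\big)\cap p^{-1}(R),\qquad i=1,\dots,r.$$
The group $G_i/G_{i-1}=G_a$ acts on $D_i$ without fixed points, hence freely. The map $p$ is constant on the orbits, since $R\subset Fix(G)$. By Rosenlicht's theorem on generic quotients, and since $G_a$-torsors over affine varieties are trivial, a non-empty variety with a free $G_a$-action has a non-empty stable open subset $V\times G_a$. By noetherian induction $D_i$ is a finite disjoint union of such products. On each of them $p$ factors through $V$, so its fiber over $\eta$ is $V_\eta\times\A^1$. Consequently $e(D_i)=0$ for all $i$, and
$$e\big(\overline{\cY}^G\big)=1.$$

\emph{Step 3.} By Proposition \ref{quot}, $\overline{\cY}^G$ is the quotient of the admissible variety $\cY^G$. Its dimension is less than $\dim X$, since the action is non-trivial. Consider all varieties obtained from $\cY^G$ by the two operations in the definition of admissibility. Among those with $e(\overline{\cT})\ne0$ choose $\cT$ of the least dimension.

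By minimality, $H$-stable closed subsets of smaller dimension contribute zero to $e$. Therefore $e(\overline{\cT})$ is the sum of the values of $e$ on the irreducible components, and we may assume that $\cT$ is irreducible. For the same reason $e(\overline{\cT})$ does not change when $\cT$ is replaced by its admissible resolution. So we may assume that $\cT$ is also smooth.

The image of $\overline{\cT}$ in $X$ is an irreducible closed subset of $Fix(G)$. It contains $\eta$, because $e(\overline{\cT})\neq0$, so it equals $R$. Let $T'\to\overline{\cT}$ be a resolution. As $\overline{\cT}$ is locally toric, Proposition \ref{toric} gives $\rho([T'_\eta])=e(\overline{\cT})\ne0$. But $T'_\eta$ is the generic fiber of $T'\to R$, so it is connected, smooth and proper over $k$. By Proposition \ref{rho} it is $N$-rational. Thus for some $j\ge0$ the field $K(\overline{\cT}\times K^j)$ is purely transcendental over $k$, of transcendence degree $c-1$ in case 1).

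\emph{Step 4.} It remains to find a cylinder in $\overline{\cT}$. Some coordinate of $\gamma$ has the form $f_0+f_1t+\dots+f_lt^l$, where $l\ge1$, the $f_i$ are regular functions on $\cT$, and $f_l\not\equiv0$. The open set $\{f_l\ne0\}$ is $H$-stable. The function
$$\theta=\frac{f_{l-1}}{l\,f_l}$$
on this set has degree $-1$, and the translation by $b$ changes it to $\theta+b$. Hence $\{f_l\ne0\}\cong\cS\times K$, where $\cS=\{\theta=0\}$ and the second coordinate is $\theta$. The group $G_m$ preserves $\cS$ and normalizes $G_a$, so it acts diagonally on this product.

Take a non-empty $G_m$-stable affine open subset of $\cS$. The degrees of the non-zero homogeneous functions on it generate a group $m\mathbb Z$ with $m>0$. After inverting a homogeneous function we have a unit $u$ of degree $m$. The coordinate ring is then $K[W][u,u^{-1}]$, where $K[W]$ is its part of degree zero. Therefore $\overline{\cT}$ contains the open subset
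$$\Spec\big(K[W][u,u^{-1},\theta]\big)_0=\Spec K[W][u\theta^m]=W\times K.$$
The line $\{w\}\times K$ is the image of the $G_a$-orbit over $w$ with $u=1$. So $p$ maps it onto $\gamma(K)$ for a non-constant $\gamma$. Hence $p:W\times K\to R$ is a ruling. Replacing $W$ by $W\times K^j$, with $j$ as in Step 3, we finish the proof.
\end{proof}

Part 2) of the theorem is optimal:

\begin{theo}\label{converse}
Assume that $K$ has characteristic zero, and let $R$ be a stably $K$-ruled affine variety. Then there is an affine variety $X$ with an effective action of $G_a$, such that $Fix(G_a)\cong R$ and $X$ is $\LL$-rational at the generic point of $R$. If $R$ is $K$-ruled, we can arrange that $R$ has codimension one and $R\not\subset Sing(X)$.
\end{theo}

\begin{proof}
Let $\phi:W\times K\to R$ be a ruling with a purely transcendental field extension. We may assume that $W\subset K^m$ is smooth. We first reparametrize the curves so that they almost determine $w$. Put
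$$Q_w(\theta)=\int_0^\theta v(v-1)\prod_{i=1}^m(v-w_i)\,dv,\qquad\psi(w,b,\theta)=\phi(w,b+Q_w(\theta)).$$
Grade the ring $B=K[W][b,\theta,\lambda]$ by the degree in $\lambda$, and embed $K[R]$ in $B_0$ by $\psi^*$. Taking $b+Q_w(\theta)$ as a variable in place of $b$, we see that the fraction field $E$ of $B$ is purely transcendental over $K(R)$. The locally nilpotent derivation $\delta=\lambda\,\partial/\partial\theta$ has degree one and defines an action of $G_a$ on $B$. Let $A'\subset B$ be the algebra generated by the coefficients of the curve
$$\gamma(t)=\psi(w,b,\theta+\lambda t),$$
that is, by the elements $\delta^if$ with $f\in K[R]$ and $i\geq0$. It is graded and $G_a$-stable, and $A'_0=K[R]$.

We claim that the map $(w,b,\theta,\lambda)\mapsto\gamma$ has finite fibers on the set $\lambda\ne0$. There $\gamma$ is non-constant, so only finitely many fields lie between $K(\gamma(t))$ and $K(t)$. One of them is $K(q)$, where $q(t)=Q_w(\theta+\lambda t)$. This field determines the polynomial $q$ up to $q\mapsto\alpha q+\beta$, so it determines the set of roots of $q'$. These roots are
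$$-\theta/\lambda,\quad(1-\theta)/\lambda,\quad(w_1-\theta)/\lambda,\ \dots,\ (w_m-\theta)/\lambda.$$
This leaves finitely many possibilities for $(w,\theta,\lambda)$. The value $\gamma(0)$ then leaves finitely many for $b$, which proves the claim.

It follows that $E$ is finite over the fraction field of $A'$. The integral closure $S$ of $A'$ in $E$ is thus a finite $A'$-module with fraction field $E$. It is contained in the normal ring $B$, and it is graded and $G_a$-stable. Put
$$A=K[R]\oplus\bigoplus_{j>0}S_j,\qquad X=\Spec A.$$
The algebra $A$ is $\delta$-stable, finite over $A'$, and has fraction field $E$. The set $\delta A$ lies in $A_{>0}$ and contains generators of the ideal $A'_{>0}$. By integrality $A_{>0}$ is the radical of $A'_{>0}A$. Hence $Fix(G_a)=\Spec(A/A_{>0})=R$. The action is non-trivial, so it is effective.

To check $\LL$-rationality we use the action of $G_m$ given by the grading. Let $X'\to X$ be a projective $G_m$-equivariant resolution, and let $F_0,\dots,F_l$ be the components of $(X')^{G_m}$. They are smooth, and projective over $R$. By properness, the orbit of every point of $X'$ has a limit at $0$, and it has a limit at $\infty$ exactly when the point lies over $R$. By \cite[Theorem 4.1]{bb2}, the sets $X_i^+$ and $X_i^-$ of points whose limit at $0$, respectively at $\infty$, lies in $F_i$ are locally closed. They are Zariski locally trivial bundles of affine spaces over $F_i$, and their ranks satisfy $d_i^++d_i^-+\dim F_i=\dim X$.

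Exactly one of the sets $X_i^+$, say $X_0^+$, is dense. So $d_i^-=0$ if and only if $i=0$. The preimage of $R$ is the disjoint union of the sets $X_i^-$, and each map $X_i^-\to R$ factors through $F_i$. Therefore $[X'_\eta]=[(F_0)_\eta]$ in $\cK_\infty(K(R))$. We have $K(R)\subset K(F_0)\subset E$, and $E$ is purely transcendental over both subfields. Thus the smooth projective variety $(F_0)_\eta$ is stably rational over $K(R)$. Such a variety has class $1$ modulo $\LL$ (\cite{ll}; see \cite[\S2.1]{no} for an arbitrary ground field of characteristic zero). This proves the first assertion.

If $\phi$ is birational, make the same construction with $B=K[W][\theta,\lambda]$ and $\psi=\phi$. Now $E=K(R)(\lambda)$ is already the fraction field of $A'$, and $R$ has codimension one in $X$. Since $S_0\subset K(R)$, the ring $A\otimes_{K[R]}K(R)=S\otimes_{K[R]}K(R)$ is normal. Hence the one-dimensional local ring of $X$ at $\eta$ is regular.
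\end{proof}

\begin{co}\label{iff}
In characteristic zero, consider the components $R$ of the fixed sets of effective actions of non-trivial connected unipotent groups on affine varieties $X$.

1) Those for which $X$ is $\LL$-rational at the generic point of $R$ are exactly the stably $K$-ruled varieties.

2) Those which have codimension one and do not lie in $Sing(X)$ are exactly the $K$-ruled varieties.
\end{co}

In the rest of this section the characteristic is arbitrary. As before, $d$ is the degree in $t$ of the action of a central subgroup $G_a\subset G$ on $X\subset K^n$. Our construction gives the theorem of \cite{jl1} with a degree bound; for $G=G_a$ in characteristic zero this bound can also be extracted from \cite{jl2}.

\begin{theo}\label{degree}
Every component $R$ of $Fix(G)$ is covered by the images of non-constant polynomial mappings $K\to R$ of degree at most $d$. Conversely, every variety $R\subset K^n$ with this property is the fixed set of an effective action of $G_a$, of degree at most $d$ in $t$, on an irreducible closed subvariety of $M_d\supset K^n$.
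\end{theo}

\begin{proof}
For $x\in Fix(G)$ the fiber of $Y\to X$ over $x$ is non-empty, projective and $G$-stable. By Borel's theorem it contains a fixed point. So by Proposition \ref{quot} the map $p:(\cX^+)^G\to Fix(G)$ is surjective, and the components of its source have closed images. One of them therefore has image $R$. It is $H$-stable, so all its curves lie in $R$.

Conversely, the non-constant $\gamma\in M_d$ with $\gamma(K)\subset R$ form a locally closed $H$-stable set, which $\gamma\mapsto\gamma(0)$ maps onto $R$. Let $X$ be the closure of a component which dominates $R$. Together with $\gamma$ it contains the limit of $\gamma(\lambda t)$ at $\lambda=0$, which is the constant $\gamma(0)$. The constants in $X$ thus form a dense closed subset of $R$, so they form $R$. They are the fixed points of the translations. The set of translations acting trivially on $X$ is stable under $G_m$ and is not all of $K$, so it is $\{0\}$.
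\end{proof}

Outside the singular locus one can choose the curve through $x$ polynomially in $x$. A mapping $\psi$ as below is a spray of rank one, in Gromov's terminology.

\begin{theo}\label{spray}
Let $R$ be a component of $Fix(G)$ with $R\not\subset Sing(X)$. Then there is a polynomial mapping $\psi:R\times K\to R$ with $\psi(x,0)=x$ and $1\le\deg_t\psi\le d$.
\end{theo}

\begin{proof}
Let $k=K(R)$. The generic point of $R$ defines a smooth $G$-fixed $k$-point $\xi$ of $X_k$. Its local ring is regular, so it is dominated by a valuation ring of the function field of $X_k$ with residue field $k$. Since $Y_k\to X_k$ is proper and birational, the fiber $Y_\xi$ has a $k$-point (this is the Lang--Nishimura argument).

If $y\in Y_\xi(k)$ is fixed by $G_{i-1}$, its orbit map $\A^1_k=(G_i/G_{i-1})_k\to Y_\xi$ extends equivariantly to $\PP^1_k$. The image of $\infty$ is a $k$-point fixed by $G_i$. By induction we get a $G$-fixed point $y\in Y_\xi(k)$.

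This point lifts to $\cX^+(k)$. Indeed, its image in the scheme $Y$ corresponds to a homogeneous prime $\mathfrak p\subset K[\cX]$. Inverting the non-zero homogeneous elements of $K[\cX]/\mathfrak p$ gives a ring $\kappa[u,u^{-1}]$, where $\kappa\subset k$ is the residue field, and we can put $u=1$.

We obtain a non-constant $\gamma\in k[t]^n$ of degree at most $d$ with $\gamma(0)=\xi$. By Proposition \ref{quot}, applied over $\overline k$, this curve lies in the fixed set. The only component of the fixed set through $\xi$ is $R_{\overline k}$, so the curve lies in $R_{\overline k}$. Let $h\in K[R]$ be a common denominator of its coefficients. Then $\psi=\gamma(ht)$ has the required properties.
\end{proof}

\begin{co}\label{fibration}
In Theorem \ref{spray} there is a morphism, defined on a dense open set $U\subset R$, such that the closure in $R$ of each non-empty fiber has positive dimension and is dominated by a polynomial mapping from an affine space.
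\end{co}

\begin{proof}
Define $\psi_j:R\times K^j\to R$ by $\psi_1=\psi$ and $\psi_{j+1}(x,v,t)=\psi(\psi_j(x,v),t)$. The closures $\Gamma_j(x)$ of the sets $\psi_j(\{x\}\times K^j)$ are irreducible, contain $x$, and increase with $j$. Their dimension for general $x$ is positive and stabilizes. Choose $j$ and $U$ such that $\Gamma_j(x)=\Gamma_{2j}(x)$ has constant dimension for $x\in U$. If $x\in U$ and $y\in\Gamma_j(x)\cap U$, then $\Gamma_j(y)\subset\Gamma_{2j}(x)=\Gamma_j(x)$, hence $\Gamma_j(y)=\Gamma_j(x)$.

The degrees of the varieties $\Gamma_j(x)$ are bounded by some $D$. So $\Gamma_j(x)$ is the zero set of the kernel of the linear map $f\mapsto f\circ\psi_j(x,\cdot)$ on polynomials of degree at most $D$. After shrinking $U$, this kernel defines a morphism to a Grassmannian. Its fibers are the sets $\Gamma_j(x)\cap U$.
\end{proof}

\section{Examples.}
Let $K$ have characteristic zero. We show that the three notions of ruledness are distinct, already for smooth varieties. For $K$-uniruled varieties which contain no open cylinder see also \cite{dk}.

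\begin{ex}\label{quadric}
The smooth fourfold
$$R=\{(a,b,y)\in(K^*)^2\times K^3:\ y_0^2+ay_1^2+by_2^2=1\}$$
is a family of quadric surfaces, so it is covered by lines. It is not stably $K$-ruled. Indeed, let $W\times K\to R$ be a ruling. The units $a,b$ do not depend on $t$, so the leading coefficient of $y(t)$ is an isotropic vector of the form $y_0^2+ay_1^2+by_2^2$ over $K(W)$. This form is anisotropic over $K(a,b)$, hence over every purely transcendental extension of $K(a,b)$. The field $K(R)$ is such an extension, because the generic quadric has the point $(1,0,0)$. So $K(W\times K)$ is not purely transcendental over $K(R)$.

Thus $R$ is a fixed set of a unipotent group by Theorem \ref{degree}, but by Theorem \ref{main} it can be a fixed component only inside $Sing(X)$.
\end{ex}

\begin{ex}\label{chatelet}
There is a smooth stably $K$-ruled threefold which is not birational to any product $S\times\PP^1$. We use the surfaces of \cite[Th\'eor\`eme 1]{bcss}: if $P$ is a monic irreducible cubic over a field $F$ of characteristic zero, and its discriminant $a$ is not a square, then
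$$V:\quad y^2-az^2=P(x)$$
is stably rational but not rational over $F$. Our ruling comes from an affine form of the torsor construction in that paper.

Let $F=K(C)$, where $C$ is a smooth affine curve of positive genus. Take $P=x^3+x+f$, where $f\in F$ has a simple pole and $a=-4-27f^2$ has a simple zero. For instance, add a general constant to a function with a simple pole. Then $P$ is irreducible and $a$ is not a square. After shrinking $C$, the equation of $V$ defines a smooth affine threefold $R\subset C\times K^3$.

Suppose that $R$ is birational to $S\times\PP^1$. The map to $C$ is constant on rational curves, so $V$ is birational over $F$ to $\Gamma\times\PP^1$ for a curve $\Gamma$. As $V$ is geometrically rational, $\Gamma$ has genus zero, and it is rational by Tsen's theorem. Then $V$ is rational, which is false.

To construct a ruling let $e=e_1,e_2,e_3$ be the roots of $P$, and put $E=F(e)$. Regard $E$ as a three-dimensional affine space over $F$, and consider the equation
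\begin{equation}\label{norm}
p^2-aq^2=x-e,\qquad p,q\in E.
\end{equation}
It defines a variety $V'$ over $V\cap\{P(x)\ne0\}$. The generic fiber of $V'\to V$ is the Weil restriction of a conic from $E(V)$ to $F(V)$. This conic has a rational point, because $(y+z\sqrt a)/(x-e_2)$ has norm $x-e$ over $E(V)$. Hence the generic fiber is rational.

Let $\nu$ be the norm from $E(\sqrt a)$ to $F(\sqrt a)$, and let $\Sigma$ be the conic of elements of norm one in $F(\sqrt a)$. The formula
\begin{equation}\label{map}
y+z\sqrt a=\zeta\cdot\nu(p+q\sqrt a),\qquad\zeta\in\Sigma,
\end{equation}
identifies $V'$ with $U\times\Sigma$, where $U$ is the variety of solutions $(x,p,q)$ of (\ref{norm}) with $P(x)\ne0$. Over $\overline F$ equation (\ref{norm}) reads $u_iv_i=x-e_i$, $i=1,2,3$, in suitable linear coordinates on $E\times E$. So $U$ is irreducible of dimension four.

Write $p=p_0+p'$ and $q=q_0+q'$, where $p_0,q_0$ are scalars and $p',q'$ have trace zero. Modulo scalars, (\ref{norm}) becomes
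$$2p_0p'-2aq_0q'\equiv aq'^2-p'^2-e.$$
If $p',q'$ are linearly independent, this determines $p_0,q_0$, and then (\ref{norm}) determines $x$. The solutions with independent $p',q'$ therefore form a variety $U'\cong GL_2$. Since $P$ has no root in $F(U')$, the varieties $U'$ and $U$ have a common dense open subset. Hence (\ref{map}) defines a morphism $U'\times\Sigma\to V$ with rational generic fiber.

The action $q'\mapsto q'+tp'$ gives an open cylinder $W_0\times\A^1\subset U'\times\Sigma$. The function $x$ is non-constant on its general line. Otherwise the products $u_iv_i$ would be non-zero constants on this line, so all $u_i,v_i$, and with them $q'$, would be constant. Spreading $W_0$ out over an open subset of $C$, we see that $R$ is stably $K$-ruled.

By Theorem \ref{converse}, the word ``stably'' cannot be removed from part 2) of Theorem \ref{main}.
\end{ex}

\begin{re}
Unipotence is needed even for $X$ an affine space. For a non-zero polynomial mapping $f:K^n\to K^m$, the group $G_a\rtimes G_m$ acts effectively on $K^n\times K^m$ by $(x,y)\mapsto(x,\lambda y+bf(x))$. The fixed set is $f^{-1}(0)\times\{0\}$, which can be any affine variety. So the conjecture at the end of \cite{jl1}, stated there for all algebraic groups, does not hold in that generality.
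\end{re}

Every $K$-ruled variety occurs as a fixed component not contained in $Sing(X)$, and every such component is stably $K$-ruled. By Example \ref{chatelet} at least one of these two inclusions is strict. We have not been able to decide the following.

\vspace{2mm}\noindent{\bf Question.} {\it Is there a connected unipotent group, acting non-trivially on a smooth irreducible affine variety in characteristic zero, whose fixed set has a component which is not $K$-ruled?}

\end{document}
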